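\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\Large Clustered Planarity via Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A clustered graph is c-planar if it can be drawn without crossings
  so that each cluster is enclosed by a disc.  Bl\"asius and Rutter
  showed how to test this in $O(c^2)$ time, where $c$ is the size of
  the cd-tree, provided that no virtual vertex lies in more than two
  non-trivial blocks.  Bl\"asius, Fink, and Rutter later removed the
  proviso.  Both proofs use PQ-trees and SPQR-trees to describe all
  possible orders of the edges around a vertex.

  We give a short, self-contained proof of the $O(c^2)$ bound for all
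  clustered graphs.  It rests on the observation that an arbitrary
  spanning tree reveals enough about these orders to make progress.
  The resulting algorithm needs no PQ-trees, no SPQR-trees, and no
  planarity test.  Its only subroutine is graph search.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The vertices of a network often come in nested groups, and a good
drawing should display these groups along with the edges.  Clustered
planarity, or \emph{c-planarity}, is the basic formalization of this
goal.  One asks for a planar drawing together with a disc around each
cluster, such that the boundaries of the discs avoid each other and
meet edges only where this is unavoidable.

Lengauer~\cite{l-89} and Feng et al.~\cite{fce-95} solved the problem
for connected clusters.  Bl\"asius and Rutter~\cite{br-cd} recast the
general problem as the task of embedding several graphs, the skeletons
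of the \emph{cd-tree}, with matching edge orders at certain pairs of
\emph{virtual} vertices.  Their main algorithmic theorem says that
c-planarity can be decided in $O(c^2) \subseteq O(n^4)$ time if each
virtual vertex lies in at most two blocks other than bridges.  Here
$c$ is the size of the cd-tree and $n$ the number of vertices.  This
covers the case that all clusters and their complements have at most
two components.  It also covers clusters with up to five outgoing
edges, one more than Jel\'inek et al.~\cite{jstv-09} could handle.
The proof is a reduction to \textsc{Simultaneous PQ-Ordering}, whose
tractable instances are the subject of a long separate
paper~\cite{br-pq}.

Building on ideas of Carmesin~\cite{c-17}, Fulek and
T\'oth~\cite{ft-22} found a polynomial-time algorithm for all
clustered graphs.  Bl\"asius, Fink, and Rutter~\cite{bfr-23} then
obtained the bound $O(c^2)$ in general with their algorithm for
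\textsc{Synchronized Planarity}.  To our knowledge, this is so far the
simplest proof of the theorem of Bl\"asius and Rutter.  The algorithm
has since been accelerated~\cite{fr-dyn}, implemented~\cite{fr-eng},
and extended to the simultaneous embedding of two
graphs~\cite{fpr-26}.  Sections~\ref{sec:related-cut}
and~\ref{sec:related-degree} compare our steps with the earlier ones.

\subsection{Contribution \& Outline}

We give a simpler proof of the $O(c^2)$ bound, with no restriction on
the blocks.  The plan of simplifying pairs of synchronized vertices by
local operations is taken from~\cite{c-17,ft-22,bfr-23}.  Our
contribution is to carry it out without the structure theory of planar
embeddings.

The algorithm in~\cite{bfr-23} is driven by \emph{embedding trees}.
These are PQ-trees, derived from SPQR-trees, that represent all
possible orders at a vertex.  Their Q-nodes give rise to a second kind
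of vertex with its own constraints and wheel gadgets, and finally to a
\textsc{2-Sat} formula on the flips of triconnected components.  We
replace all of this by two short arguments about a spanning tree
(Lemmas~\ref{lem:tree} and~\ref{lem:subcubic}).  The only facts about
embeddings that we take as given are the four elementary ones in
Section~\ref{sec:preliminaries}.

In Section~\ref{sec:twin} we reprove the cd-tree characterization and
deal with cutvertices.  In Section~\ref{sec:degree} we show how to
eliminate a vertex of maximum degree as long as this degree exceeds
three.  In Section~\ref{sec:algorithm} we solve the remaining
instances by parity equations and derive the main theorem and its
corollaries.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs may have loops and parallel edges unless stated otherwise; a
loop and a pair of parallel edges count as cycles.  Each edge has two
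ends, called \emph{darts}, and $D(v)$ is the set of darts at a
vertex~$v$.  An \emph{ordering} of $v$ is a cyclic order of $D(v)$,
and a \emph{rotation system} consists of one ordering per vertex.  It
is \emph{planar} if its orderings are the clockwise orders in some
crossing-free drawing on the sphere.  Disjoint sets $A$ and $B$
\emph{alternate} in a cyclic order if it has a subsequence
$a_1,b_1,a_2,b_2$ with $a_i\in A$ and $b_i\in B$.  A partition is
\emph{non-crossing} if no two of its classes alternate.

For a vertex $v$ of a graph $H$, we partition $D(v)$ into
\emph{groups}.  The darts leading to one component of $H-v$ form a
group, and so do the two darts of a loop.  Equivalently, two darts at
$v$ share a group if and only if some cycle uses both.  We call $v$ a
\emph{cutvertex} if it has more than one group.  To \emph{split} $v$
is to replace it by one vertex for each group.  The new vertices lie
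in different components, so the cycles of the graph stay the same.
Hence no new vertex is a cutvertex, and all other vertices keep their
groups.

We use the following standard facts.
\begin{itemize}
\item[(P1)] Deleting edges preserves planarity of a rotation system.
  Contracting a non-loop edge $e$ preserves both planarity and
  non-planarity.  Here the orderings $(e,a_1,\dots,a_k)$ and
  $(e,b_1,\dots,b_\ell)$ merge into
  $(a_1,\dots,a_k,b_1,\dots,b_\ell)$.
\item[(P2)] If two cycles have only the vertex $v$ in common, their
  darts do not alternate at $v$ in any planar rotation system.
\item[(P3)] For any vertex $v$, a rotation system is planar if and
  only if the groups of $v$ are non-crossing and the rotation system
  obtained by splitting $v$ is planar.
\item[(P4)] A rotation system of a \emph{dipole} (two vertices joined
  by parallel edges) is planar if and only if each of the two
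  orderings is the reverse of the other.
\end{itemize}
Fact~(P2) follows from the Jordan curve theorem and gives the
necessity in~(P3).  For the sufficiency, note that some class of a
non-crossing partition is an interval.  Draw the graph without the
part attached by this group inductively, and insert that part into the
appropriate angle at~$v$.

\subsection{Clustered Graphs}

A \emph{clustered graph} $(G,T)$ consists of a simple graph $G$ with
$n$ vertices and a rooted tree $T$ with leaf set $V(G)$.  As usual,
every inner node of $T$ has at least two children.  The leaves below
an inner node $\mu$ other than the root form a \emph{cluster}.  A
\emph{c-planar drawing} is a crossing-free drawing of $G$ in the plane
together with a closed disc $R_\mu$ for each cluster, subject to three
conditions.  The vertices of the cluster lie in the interior of
$R_\mu$ and all other vertices lie outside $R_\mu$.  The boundaries of
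the discs are pairwise disjoint.  An edge crosses the boundary of
$R_\mu$ once if it \emph{leaves} the cluster, i.e., has exactly one
endpoint in it, and avoids the boundary otherwise.  It follows that
the discs are nested as prescribed by~$T$.  We assume that $G$ has at
most $3n$ edges, as it is not planar otherwise.

\section{CD-Trees and Twin Graphs}
\label{sec:twin}

We recall the cd-tree of Bl\"asius and Rutter~\cite{br-cd}.  For an
inner node $\mu$ of $T$, identify all vertices of $G$ that lie in the
same component of $T-\mu$ and discard the loops.  The result is the
\emph{skeleton} of~$\mu$.  It has one vertex for each neighbor of
$\mu$ in $T$, and this vertex is \emph{virtual} if the neighbor is an
inner node.  Each cluster thus yields two virtual vertices, one in its
own skeleton and one in that of its parent.  They are called
\emph{twins}.  The darts at either twin correspond to the edges that
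leave the cluster, which gives a bijection between them.  Twins are
\emph{opposite} if this bijection maps the ordering of one to the
reverse ordering of the other.

The \emph{cd-tree} is $T$ together with the skeletons, and its size
$c$ is their total number of vertices and edges.  An edge of $G$
appears exactly in the skeletons along the path in $T$ between its
endpoints.  Hence $c\in O(n^2)$, and walking along these paths builds
the cd-tree in $O(c)$ time.

\subsection{Reduction to Twin Graphs}

The following characterization is from~\cite{br-cd}.  It is stated
there with equal instead of opposite orderings; mirroring the
skeletons on every second level of $T$ converts one version into the
other.

\begin{theorem}
  \label{thm:characterization}
  A clustered graph is c-planar exactly when its skeletons have planar
  rotation systems in which all twins are opposite.
\end{theorem}
\begin{proof}
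  View a c-planar drawing on the sphere and cut along the boundaries
  of the discs.  There is one piece for each inner node~$\mu$.
  Collapsing each boundary circle of this piece to a point gives a
  sphere with a drawing of the skeleton of~$\mu$.  Twins are opposite
  because they arise from the two sides of one circle.

  Conversely, draw each skeleton on its own sphere and remove a small
  open disc around each virtual vertex.  As twins are opposite, we can
  glue their boundary circles so that corresponding edges meet.
  Spheres glued in the pattern of a tree form a sphere.  It carries a
  drawing of $G$, and each glued circle separates a cluster from the
  other vertices and crosses just the edges leaving it, once each.
  Choosing the point at infinity in the piece of the root gives a
  c-planar drawing.
\end{proof}

From now on we can forget the tree.  A \emph{twin graph} is a graph
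without isolated vertices whose vertex set is partitioned into pairs
of \emph{twins}, with a bijection between the darts of the two
vertices in each pair.  Twins may lie in the same component and may be
adjacent.  A \emph{solution} is a planar rotation system in which all
twins are opposite.  Two twin graphs are \emph{equivalent} if both or
neither have a solution.

To turn a cd-tree into a twin graph, take two disjoint copies of the
union of its skeletons.  Keep the twins within each copy, make the two
copies of each non-virtual vertex twins, and discard isolated
vertices.  Rotation systems as in Theorem~\ref{thm:characterization}
yield a solution if we use them on the first copy and their mirror
images on the second.  Conversely, a solution restricts to such
rotation systems on the first copy.  It therefore suffices to decide
whether a twin graph of size $O(c)$ has a solution.

\subsection{Cutvertices in Twin Graphs}

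A twin graph is \emph{normal} if in every pair of twins at least one
vertex is not a cutvertex.  By~(P3), a pair of cutvertices calls for a
cyclic order in which two given partitions are both non-crossing.  To
make a twin graph normal, we express this requirement as the planarity
of a bipartite graph.

Let $\mathcal A$ and $\mathcal B$ be partitions of a set~$S$.  The
graph $J(\mathcal A,\mathcal B)$ has a vertex for each class of
$\mathcal A$ and a vertex for each class of~$\mathcal B$.  Each
$s\in S$ is an edge joining the two classes that contain it.

\begin{lemma}
  \label{lem:bipartite}
  A rotation system of $J(\mathcal A,\mathcal B)$ is planar if and
  only if there is a cyclic order $\sigma$ of $S$ such that
  $\mathcal A$ and $\mathcal B$ are non-crossing in $\sigma$, the
  orderings of the vertices in $\mathcal A$ are restrictions of
  $\sigma$, and those of the vertices in $\mathcal B$ are restrictions
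  of its reverse.
\end{lemma}
\begin{proof}
  Given $\sigma$, place the elements of $S$ in this order on the
  equator.  As both partitions are non-crossing, we can draw the
  classes of $\mathcal A$ as disjoint stars in one hemisphere and
  those of $\mathcal B$ in the other.  This is the required drawing.

  For the converse we use induction on the number of vertices.  If
  every component is a dipole, list the classes of $\mathcal A$ one
  after another, each according to its ordering.  By~(P4), this is a
  suitable~$\sigma$.  Otherwise, some vertex has two consecutive edges
  leading to distinct neighbors $A_1$ and $A_2$, say in~$\mathcal A$.
  These lie on a common face, so we can join them by an edge and
  contract it.  We get a planar rotation system for the partition in
  which $A_1$ and $A_2$ are merged, and induction provides an
  order~$\sigma$.  Its restriction to $A_1\cup A_2$ consists of the
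  two intervals $A_1$ and $A_2$ with their original orderings.  Thus
  $A_1$ and $A_2$ do not alternate.  No other class of $\mathcal A$
  alternates with one of them, since it would then alternate with
  their union.
\end{proof}

To \emph{separate} twins $u$ and $v$, identify $D(u)$ with $D(v)$ by
their bijection, and let $\mathcal A$ and $\mathcal B$ be the
partitions into the groups of $u$ and of $v$, respectively.  Split $u$
and $v$, and add a disjoint copy of $J(\mathcal A,\mathcal B)$.  Each
group now belongs to two new vertices, one from the split and one in
$J(\mathcal A,\mathcal B)$, and we make these two twins.  The first of
them is not a cutvertex, and the groups of all old vertices are
unchanged.  The number of edges grows by $\deg(u)$.

\begin{lemma}
  \label{lem:separate}
  Separating a pair of twins yields an equivalent twin graph.
\end{lemma}
\begin{proof}
  Let $H^*$ be the graph after splitting $u$ and~$v$.  A solution of
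  either twin graph induces a planar rotation system of $H^*$ in which
  the remaining old twins are opposite.  Fix such a rotation system.
  By~(P3), applied to $u$ and then to $v$, it comes from a solution of
  the old twin graph if and only if $v$ has an ordering $\sigma$ with
  the following properties: $\mathcal A$ and $\mathcal B$ are
  non-crossing in $\sigma$, the fixed orderings of the groups of $v$
  are restrictions of $\sigma$, and those of the groups of $u$ are
  restrictions of its reverse.  It extends to a solution of the new
  twin graph if and only if the reverses of these fixed orderings form
  a planar rotation system of $J(\mathcal A,\mathcal B)$.  By
  Lemma~\ref{lem:bipartite}, the two conditions are the same.
\end{proof}

\subsubsection{Related Work}
\label{sec:related-cut}

Twin graphs are essentially the instances of \textsc{Synchronized
  Planarity}~\cite{bfr-23} in which all vertices are matched and there
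are no Q-vertices.  Separation is the operation
\texttt{EncapsulateAndJoin} of that paper, which goes back to
Carmesin~\cite{c-17} and to Fulek and T\'oth~\cite{ft-22}.
Lemma~\ref{lem:bipartite} is a form of a lemma on bipartite graphs
in~\cite{bfr-23}, and the idea of merging vertices across a face is
taken from there.

\section{Reducing the Maximum Degree}
\label{sec:degree}

Twins have the same degree.  Thus a normal twin graph has a vertex $u$
of maximum degree that is not a cutvertex.  We make no attempt to
determine all orderings that $u$ can have.  It is enough to find one
set of darts that must be consecutive, or else a second vertex that
mirrors~$u$.

\subsection{Intervals and Poles}

Two vertices $u$ and $w$ of degree $d$ are \emph{poles} if their
component consists of $u$, $w$, and $d$ disjoint \emph{strands}.  A
strand is either an edge $uw$, or a connected subgraph avoiding $u$
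and $w$ together with exactly one edge to $u$ and exactly one edge
to~$w$.  The strands define a bijection $\pi\colon D(u)\to D(w)$.  The
next lemma is the core of our proof.  It holds for any graph, planar
or not.

\begin{lemma}
  \label{lem:tree}
  Let $u$ be a vertex of maximum degree $d\ge4$ that is not a
  cutvertex.  In linear time one can find
  \begin{enumerate}
  \item[(i)] a partition of $D(u)$ into two sets $A$ and $B$, each of
    size at least two, that are intervals in every planar rotation
    system; or
  \item[(ii)] a vertex $w$ such that $u$ and $w$ are poles.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In the component of $u$, replace $u$ by $d$ vertices of degree one,
  one for each dart, and call them \emph{terminals}.  The resulting
  graph $K$ is connected since $u$ is not a cutvertex.  For~(i) it
  suffices to partition $V(K)$ into two connected sets with at least
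  two terminals each.  Indeed, a path between two terminals in one set
  and such a path in the other set correspond to cycles that share
  only~$u$.  By~(P2), the two sets of darts do not alternate, so they
  are intervals.

  Take any spanning tree $F$ of $K$, and let $F_0$ be its smallest
  subtree containing all terminals.  The leaves of $F_0$ are the $d$
  terminals, so $F_0$ has a vertex $w$ of degree at least three.  If
  it has a second such vertex, deleting from $F$ an edge on the path
  between the two gives the desired partition.

  Otherwise $F_0$ is a subdivided star with center $w$ and $d$ rays.
  As $d$ is the maximum degree, the rays use all edges of $K$ at~$w$.
  Hence $F-w$ has $d$ components, each with one terminal and one edge
  to~$w$.  If an edge of $K$ joins two of these components, then their
  union and its complement are connected sets with $2$ and $d-2$
  terminals.  If there is no such edge, the $d$ components yield $d$
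  strands, and $u$ and $w$ are poles.
\end{proof}

\subsection{Stretching and Bypassing}

In case~(i) we \emph{stretch} $u$ and its twin~$v$.  That is, we
replace $u$ by two vertices $u_A$ and $u_B$ that receive the darts in
$A$ and in $B$, respectively, and join them by a new edge.  We replace
$v$ by $v_A$ and $v_B$ in the same way, using the corresponding darts.
The new pairs of twins are $u_A,v_A$ and $u_B,v_B$, where the darts of
the two new edges correspond to each other.

\begin{lemma}
  \label{lem:stretch}
  Stretching turns a normal twin graph into an equivalent normal twin
  graph.
\end{lemma}
\begin{proof}
  In a solution of the old twin graph, $A$ and $B$ are intervals at
  $u$ and hence also at~$v$.  By~(P1) we can expand $u$ and $v$ into
  edges accordingly, and the new twins are opposite.  Conversely,
  contracting the two new edges in a solution gives a planar rotation
  system in which $u$ and $v$ are opposite.

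  Replacing a vertex by two adjacent vertices does not change the
  groups of any other vertex.  It thus remains to check that $u_A$ and
  $u_B$ are not cutvertices when they are created.  The old component
  without $u$ is connected, $u$ has no loop, and both $u_A$ and $u_B$
  have an edge to this connected graph.  So deleting one of them
  leaves the component connected.
\end{proof}

In case~(ii) we \emph{bypass} the poles $u$ and~$w$.  We delete them
along with all edges $uw$, and we \emph{close} every other strand by
replacing its two edges $up$ and $qw$ by one edge $pq$, which may be a
loop.  Every remaining vertex keeps its darts, and the number of edges
drops by~$d$.  The twins are updated as follows.
\begin{itemize}
\item If $u$ and $w$ are not twins, the twin $x$ of $u$ and the twin
  $y$ of $w$ become twins, with the composed bijection
  $D(x)\to D(u)\xrightarrow{\pi}D(w)\to D(y)$.
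\item If $u$ and $w$ are twins with bijection
  $\tau\colon D(u)\to D(w)$, we \emph{reject} unless all cycles of the
  permutation $\varphi=\tau^{-1}\circ\pi$ have equal length.
\end{itemize}

\begin{lemma}
  \label{lem:bypass}
  If a bypass rejects, there is no solution.  Otherwise it yields an
  equivalent twin graph and creates no cutvertex.
\end{lemma}
\begin{proof}
  We claim that a rotation system of the old graph is planar if and
  only if its restriction to the new graph is planar and $u$ and $w$
  are opposite with respect to~$\pi$.  Suppose it is planar.  Keeping
  one path from $u$ to $w$ in each strand leaves a subdivided dipole.
  Keeping one strand and such a path in another leaves a subdivision
  of the closed strand.  Both conditions now follow from~(P1)
  and~(P4).  For the converse, draw a dipole with the orderings of $u$
  and~$w$.  Draw each closed strand with its new edge on the outer
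  face, cut this edge open, and substitute the drawing for the
  corresponding edge of the dipole.

  By the claim, the orderings of $u$ and $w$ only have to be opposite
  to each other under $\pi$ and opposite to those of their twins.  If
  $u$ and $w$ are not twins, there are three reversals along
  $x,u,w,y$, so such orderings exist exactly when $x$ and $y$ are
  opposite.  If they are twins, such orderings exist exactly when
  $\varphi$ preserves some cyclic order of $D(u)$.  A permutation that
  preserves a cyclic order shifts it, so its cycles have equal length.
  Conversely, if all cycles have length $\ell$ and $a_1,\dots,a_r$ are
  representatives of the cycles, then $\varphi$ preserves the order
  \[
    a_1,\dots,a_r,\ \varphi(a_1),\dots,\varphi(a_r),\ \dots,\
    \varphi^{\ell-1}(a_1),\dots,\varphi^{\ell-1}(a_r).
  \]

  Finally, consider a cycle through a vertex inside a strand.  If it
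  leaves the strand, it uses both $up$ and $qw$ and can be shortened
  to use the new edge~$pq$.  Hence darts that shared a group still do.
\end{proof}

\subsubsection{Related Work}
\label{sec:related-degree}

Stretching appears in the work of Carmesin~\cite{c-17} and of Fulek
and T\'oth~\cite{ft-22}.  The latter also lower the maximum degree to
three, but they maintain SPQR-trees and use further operations to get
there.  Bl\"asius, Fink, and Rutter~\cite{bfr-23} instead substitute
the entire embedding tree of $u$ for both twins
(\texttt{PropagatePQ}).  Bypassing is a variant of their operation
\texttt{SimplifyMatching}, and the criterion on cycle lengths can be
found already in~\cite{br-pq}.

The main difference is Lemma~\ref{lem:tree}.  Since we expand one edge
at a time, we never have to recognize that an ordering is rigid, and
no constraints other than twins arise.  Moreover, deleting the poles
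pays for a subsequent separation.  As we show next, this keeps the
size linear and lets us measure progress by the degrees alone.

\section{Testing C-Planarity}
\label{sec:algorithm}

A vertex of degree three has just two orderings, so an instance of
maximum degree three involves only binary choices.  Contracting a
spanning forest turns planarity into parity conditions on these
choices.  Arguments of this kind are classical; compare the left-right
planarity criterion of de Fraysseix and Rosenstiehl~\cite{b-09}.  For
ordinary planarity, a reduction to degree three was also used by
Kr\v{c}\'al~\cite{k-06}.

\begin{lemma}
  \label{lem:subcubic}
  For a twin graph with $m$ edges and maximum degree at most three,
  one can decide in $O(m^2)$ time whether it has a solution.
\end{lemma}
\begin{proof}
  Encode the ordering of each vertex $p$ of degree three by a variable
  $z_p\in\mathbb Z_2$.  Twins $p$ and $q$ of degree three are opposite
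  if and only if $z_p+z_q$ has a certain value.  Twins of smaller
  degree are always opposite.

  Choose a spanning tree in each component and let $F$ be their union.
  Contracting $F$ turns all other edges into loops.  By~(P1) and~(P3),
  the rotation system is planar if and only if no two of these loops
  alternate.  So let $e$ and $f$ be distinct edges outside $F$ in the
  same component, and orient the unique cycle $C$ in $F+e$.  Deleting
  the edges of $C$ breaks the spanning tree of this component into
  subtrees $F_p$, one for each vertex $p$ of~$C$.  Let the endpoints
  of $f$ lie in $F_p$ and~$F_q$.  Then each of $p$ and $q$ has exactly
  one dart not on $C$, its \emph{third dart}.

  Contracting $F_p$ and $F_q$ puts the darts of $f$ on the same sides
  of $C$ as these third darts.  Contracting the rest of $F$ turns $C$
  into the loop $e$ and keeps the darts of $f$ on their sides.  Thus
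  $e$ and $f$ do not alternate if and only if the third darts of $p$
  and $q$ are both to the left or both to the right of~$C$.  This is
  always true if $p=q$.  Otherwise it prescribes the value of
  $z_p+z_q$, because reversing the ordering of a vertex moves its
  third dart to the other side.

  For fixed $e$, we find $C$ and the subtrees $F_p$, and with them the
  equations for all $f$, in $O(m)$ time.  In total there are $O(m^2)$
  equations, each prescribing the sum of two variables.  Such a system
  is solved in linear time by setting one variable in each of its
  connected components and propagating the values.
\end{proof}

\begin{theorem}
  \label{thm:main}
  For every clustered graph with $n$ vertices and a cd-tree of size
  $c$, c-planarity can be decided in $O(c^2)\subseteq O(n^4)$ time.
\end{theorem}
\begin{proof}
  Build the twin graph of Section~\ref{sec:twin} and separate every
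  pair of twins that are both cutvertices.  This at most doubles the
  number of edges.  We obtain a normal twin graph with $m\in O(c)$
  edges after $O(c)$ separations, each taking $O(c)$ time.

  While the maximum degree $d$ is at least four, perform the following
  \emph{round}.  Choose a vertex $u$ of degree $d$ that is not a
  cutvertex and apply Lemma~\ref{lem:tree}.  In case~(i), stretch.  In
  case~(ii), bypass, and if this creates twins $x$ and $y$ that are
  both cutvertices, separate them.  By Lemmas~\ref{lem:separate},
  \ref{lem:stretch}, and~\ref{lem:bypass}, a round either rejects
  correctly or produces an equivalent normal twin graph.  Once all
  degrees are at most three, apply Lemma~\ref{lem:subcubic}.

  To bound the number of rounds, let
  \[
    \Phi=\sum_v\max\{\deg(v)-3,\,0\}.
  \]
  Initially $\Phi\le2m$.  A stretch replaces the term $d-3$ by
  $(|A|-2)+(|B|-2)=d-4$ for each of the two twins.  A bypass without
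  separation removes two terms $d-3$.  A bypass with separation
  removes the four terms $d-3$ of $u$, $w$, $x$, and $y$, and it adds
  two vertices of degree $|X|$ for each group $X$ of $x$ and of~$y$.
  The groups of a cutvertex of degree $d$ satisfy
  $\sum_X\max\{|X|-3,0\}\le d-4$.  This is clear if all of them have
  size at most three.  Otherwise one group contributes three less than
  its size and another at least one less.  So the new terms sum to at
  most $4(d-4)$.  In every case $\Phi$ drops by at least two, and
  there are at most $m$ rounds.

  A stretch adds two edges.  A bypass removes $d$ edges, and the
  subsequent separation adds~$d$.  Hence there are never more than
  $3m$ edges.  Each round therefore takes $O(m)$ time, and the final
  step takes $O(m^2)$ time.
\end{proof}

Theorem~\ref{thm:main} makes no assumption on the clusters.  The
theorem of Bl\"asius and Rutter~\cite{br-cd} and its first corollary
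are thus special cases.

\begin{corollary}
  C-planarity is decidable in $O(c^2)\subseteq O(n^4)$ time when no
  virtual vertex lies in more than two non-trivial blocks of its
  skeleton, and also when no cluster and no complement of a cluster
  has more than two components.
\end{corollary}

Their second corollary only requires a bound on~$c$.

\begin{corollary}
  C-planarity is decidable in $O(n^2)$ time when at most five edges,
  or any other constant number, leave each cluster.
\end{corollary}
\begin{proof}
  An edge that leaves $k$ clusters appears in $k+1$ skeletons.  As $G$
  has $O(n)$ edges and $T$ has $O(n)$ nodes, we get $c\in O(n)$.
\end{proof}

\section{Conclusion}

We have shown that the quadratic bound for c-planarity can be proved
without representing the planar embeddings of any graph.  One spanning
tree per round shows how to lower the degrees, and a final spanning
forest turns what is left into parity equations.

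Our analysis does not recover the improvement that Fink and
Rutter~\cite{fr-dyn} obtain with dynamic SPQR-trees when few edges
leave each cluster.  It would be interesting to know whether
maintaining a spanning forest from one round to the next leads to a
similar speed-up, and whether Lemma~\ref{lem:tree} can also replace
the embedding trees in the recent algorithm for simultaneous
embedding~\cite{fpr-26}.

\end{document}
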